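# Exact critical behavior at a superconductor-insulator transition of 2D dirty bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the link-current model of two-dimensional bosons with short-range repulsion in a random potential, allowing sites to be removed from the lattice. For all couplings $K$ above an absolute constant, we prove that the conductivity equals that of a classical inductor-capacitor network up to a relative error $e^{-K/4}$, uniformly in size, temperature, frequency and the pattern of missing sites. On the randomly diluted triangular lattice this determines the critical behavior of a continuous transition from a superconductor to a Bose glass. The exponents are $\nu=4/3$ and $z=91/48$, and critical correlations decay as $r^{-5/24}$ and $\tau^{-5/91}$. The compressibility is finite and smooth, although $z\ne d$. The critical conductivity diverges as a power of frequency. Thus neither $z=d$ nor a finite universal conductivity holds at every such transition.

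## I. Introduction

Two predictions have guided work on the zero-temperature transition between a superconductor and a Bose glass in two dimensions. One is that the conductivity at the transition is a finite, universal multiple $\sigma^*$ of $G_Q=(2e)^2/h$ [1]. The other is that a finite compressibility forces the dynamical exponent to be $z=d$ [2].

Wallin, Sørensen, Girvin and Young (WSGY) [3] tested both by simulating a model of integer link currents. For short-range interactions they found $\sigma^*=(0.14\pm0.03)G_Q$, $\nu=0.9\pm0.1$ and $z=2.0\pm0.1$. Weichman and Mukhopadhyay [4] later objected that the compressibility can come from the analytic part of the free energy, in which case it does not constrain $z$. Further simulations gave $z\approx1.4$ [5], and then values between about $1.75$ and $1.9$ [6–8]. As far as we know, no exponent of a two-dimensional transition from superconductor to Bose glass has been established rigorously.

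The transition can also be driven by removing sites. Vojta and Schmalian [9] treated each cluster of a particle-hole symmetric rotor model as one rigid rotor. They predicted percolation values for the static exponents, and $z$ equal to the fractal dimension $D=91/48$. Bray-Ali et al. [10] argued that order survives on critical clusters, and Fernandes and Schmalian [11] included a uniform Berry phase. Loh et al. [12] found numerically that a classical inductor-capacitor (LC) network has a divergent conductivity at the percolation threshold. Scaling theory for such linear problems goes back to Gefen, Aharony and Alexander [13]. None of these works gives rigorous control of quantum phase slips, which can occur at the bottlenecks that a critical cluster has on every scale.

Here we obtain that control for the action and random potential of WSGY. There is an absolute constant $K_0$ such that the following statements hold for $K\ge K_0$.

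**(A)** For every pattern of missing sites, every size and temperature, and every nonzero Matsubara frequency, the conductivity averaged over the potential satisfies

$$(1-e^{-K/4})\,\sigma_{LC}(i\omega)\le[\sigma(i\omega)]_v\le\sigma_{LC}(i\omega).\tag{1.1}$$

**(B)** Keep each site of the triangular lattice independently with probability $p$. At zero temperature the system is a superconductor for $p>1/2$ and a Bose glass for $p<1/2$. Its compressibility is $pK$ for all $p$. With $y_x$ and $y_\tau$ the decay exponents of the critical correlations in space and time,

$$\nu=\tfrac43,\qquad z=\tfrac{91}{48},\qquad y_x=\tfrac5{24},\qquad y_\tau=\tfrac5{91}.\tag{1.2}$$

At $p=1/2$, as $\omega\to0$,

$$\sigma(i\omega)=G_Q\,\omega^{-s+o(1)},\qquad s=\frac{D-\zeta}{D+\zeta}\in\Big[\frac{27}{155},\frac{55}{127}\Big],\tag{1.3}$$

where $\zeta$ is the resistance exponent of critical percolation.

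The transition in (B) lies on a different part of the phase boundary from the undiluted point simulated by WSGY. We do not determine $\sigma^*$ at that point.

Section II defines the model, and Sec. III derives bounds valid at every coupling. Section IV proves (A) by extending the Fröhlich-Spencer expansion [14] to arbitrary spatial geometry. Section V derives (B), and Sec. VI discusses the results.

## II. The model

Let $G$ be any subgraph of an $L\times L$ rhombus of the triangular lattice. This includes the square lattice. Space-time is $G\times\mathbb Z_\beta$, where $\beta\ge3$ is the number of time slices. We write $a\cdot b$ and $|a|$ for the Euclidean product and norm.

Let $\Lambda$ be the lattice of integer, divergence-free currents on the links. For any real link function $b$, set

$$\Theta(b)=\sum_{J\in\Lambda}e^{-|J-b|^2/2K}.\tag{2.1}$$

Let $v$ equal $v_x$ on all time links above the site $x$, and zero on spatial links. The partition function is $\Theta(v)$. The $v_x$ are independent and uniform on $[0,1]$. Up to a constant in the action, this is the short-range model of WSGY with their parameters $\tilde\mu=\tilde\Delta=1/2$. Thermal averages are written $\langle\cdot\rangle$, and averages over $v$ are written $[\cdot]_v$. A straight unit world line belongs to $\Lambda$, so $\Theta$ has period one in each $v_x$.

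Let $A=dx_1$ be the gradient of the first lattice coordinate. Put $a=A_ee^{i\omega t}$ on the spatial link $(e,t)$, and $a=0$ on time links. Omitting a fixed geometrical factor, the stiffness and conductivity are

$$\rho(i\omega)=\frac{\langle|a\cdot J|^2\rangle}{L^2\beta},\qquad \sigma(i\omega)=2\pi G_Q\frac{\rho(i\omega)}{\omega}.\tag{2.2}$$

With $N_x=\sum_tJ^\tau_{x,t}$, the compressibility is

$$\kappa(k)=\frac1{L^2\beta}\sum_{x,y}e^{ik\cdot(x-y)}\,\mathrm{Cov}(N_x,N_y).$$

If $\gamma$ is a unit current along a path from $(x,0)$ to $(y,\tau)$, the boson Green's function is

$$C(\gamma)=\Theta(v-\gamma)/\Theta(v).\tag{2.3}$$

It depends only on the endpoints, and is zero if no path exists.

The LC network is obtained by letting the currents be real. Let $P$ be the orthogonal projection onto divergence-free currents, and put $\hat\omega=2\sin(\omega/2)$. Since $|Pa|$ is the distance from $a$ to the space-time gradients,

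$$\rho_{LC}(i\omega)=\frac{K|Pa|^2}{L^2\beta}=\frac K{L^2}\min_\theta\Big\{\sum_e(A_e-d\theta_e)^2+\hat\omega^2\sum_x\theta_x^2\Big\}.\tag{2.4}$$

This defines $\sigma_{LC}$ through Eq. (2.2). We also need the effective resistance of $G\times\mathbb Z$ between $(x,0)$ and $(y,\tau)$,

$$\mathcal R(x,y;\tau)=\int_{-\pi}^{\pi}\frac{d\omega}{2\pi}\big\{g_\omega(x,x)+g_\omega(y,y)-2\cos(\omega\tau)g_\omega(x,y)\big\},\tag{2.5}$$

where $g_\omega=(-\Delta_G+\hat\omega^2)^{-1}$. The symbols $\lesssim$ and $\asymp$ denote bounds up to constant factors.

## III. Bounds valid at every coupling

### A. Compressibility

Differentiating Eq. (2.1) gives

$$\partial_\lambda^2\ln\Theta(v+\lambda b)\big|_{\lambda=0}=K^{-2}\,\mathrm{Var}(b\cdot J)-K^{-1}|b|^2.\tag{3.1}$$

If $b$ is a static shift of the potential, the left side averages to zero by periodicity. Hence

$$[\mathrm{Cov}(N_x,N_y)]_v=K\beta\,\delta_{xy},\qquad[\kappa(k)]_v=K|G|/L^2.\tag{3.2}$$

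### B. Upper bounds

Introduce boson numbers $n_x$ and conjugate phases $\theta_x$. The spatial links of one time slice, shifted by $b$, act as multiplication by

$$W_b=\prod_e\sum_{j\in\mathbb Z}e^{-(j-b_e)^2/2K}e^{ij\,d\theta_e}.$$

By Poisson summation each factor equals $\sqrt{2\pi K}\sum_me^{-K(d\theta_e+2\pi m)^2/2}e^{ib_e(d\theta_e+2\pi m)}$. Therefore $W_0>0$ and $|W_b|\le W_0$. The transfer operator

$$T_v=W_0^{1/2}e^{-|n-v|^2/2K}W_0^{1/2}$$

is positive and of trace class, and

$$\Theta(v+b)=\mathrm{Tr}\prod_tT_{v+b^\tau(t)}S_t,\qquad\|S_t\|\le1.$$

Here $b^\tau(t)$ is the time component of $b$ in slice $t$, regarded as a static potential. As in the proof of Gaussian domination [15], Hölder's inequality gives

$$\Theta(v+b)\le\prod_t\Theta\big(v+b^\tau(t)\big)^{1/\beta}.\tag{3.3}$$

For integer $b$ this shows that $C(\gamma)\le1$. For general $b$, take logarithms and average. The uniform distribution modulo one is shift invariant, so $[\ln\Theta(v+b)]_v\le[\ln\Theta(v)]_v$. Equation (3.1) and $J=PJ$ then give

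$$[\mathrm{Var}(b\cdot J)]_v\le K|Pb|^2.\tag{3.4}$$

Next consider the local Green's function $C(\tau)$ at a site of a finite cluster $\mathcal C$, with $\beta\to\infty$. Add $\mu$ to every $v_x$, and let $\lambda_N(\mu)$ be the top eigenvalue of the cluster's transfer operator with $N$ bosons. Apart from an $N$-independent factor, it is proportional to $e^{\mu N/K}$. The maximizing $N$ is therefore nondecreasing in $\mu$. It increases by $|\mathcal C|$ in one period, so modulo the period it is constant on each of at most $|\mathcal C|$ intervals.

Inside such an interval, $C(\tau)\le(\lambda_{N+1}/\lambda_N)^\tau$. The right side is proportional to $e^{\mu\tau/K}$ and is at most one, so its integral over the interval is at most $K/\tau$. Shift invariance now yields

$$[C(\tau)]_v\le\min\{1,\,K|\mathcal C|/\tau\}.\tag{3.5}$$

### C. Lower bounds

Regev and Stephens-Davidowitz [16] proved that the Gaussian sum over any lattice satisfies

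$$\Theta(v)^2\Theta(b)^2\le\Theta(0)^2\,\Theta(v+b)\,\Theta(v-b).\tag{3.6}$$

They deduced that $f(b)=\Theta(b)/\Theta(0)$ is at least the corresponding ratio $f_0(b)$ for any sublattice $\Lambda_0$. Indeed, Eq. (3.6) gives $f_0(b+y)+f_0(b-y)\ge2f_0(b)f_0(y)$, which one sums over $y\in\Lambda/\Lambda_0$. This monotonicity was applied to Villain models in Ref. [17]. Combining the two facts,

$$\Theta(v+b)\,\Theta(v-b)\ge\Theta(v)^2f_0(b)^2.\tag{3.7}$$

The function $f_0$ does not involve the random potential.

We choose $\Lambda_0$ as follows. A *plaquette* will mean a square formed by an edge of $G$ and one time step. For a function $u$ on plaquettes, $\partial u$ is the current obtained by circulating the value of $u$ around each plaquette. Let $\Lambda_0$ consist of the $\partial u$ with $u$ integer, and let $\mathcal V$ be its real span.

Every divergence-free current $J$ with zero time average lies in $\mathcal V$. To see this, choose $u$ with zero time average whose time differences reproduce the spatial part of $J$. Then $J-\partial u$ is static and has zero average, so it vanishes.

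## IV. Phase slips on an arbitrary graph

Put $\varepsilon=e^{-K/4}$. We shall prove that, for $K\ge K_0$,

$$f_0(b)\ge e^{-\varepsilon|\phi|^2/2K}\qquad\text{whenever }b\in\mathcal V\text{ and }b-\phi\text{ is integer valued}.\tag{4.1}$$

The use of convex combinations and spin waves is due to Fröhlich and Spencer [14], and rapidly growing scales appear in Ref. [18]. The additional ingredient is a notion of neutrality for which every non-neutral charge admits a spin wave along two geodesics of $G$.

Since $f_0$ factorizes over clusters, we take $G$ connected. We use only that its degrees are at most six and that its balls of radius $r\ge1$ have $O(r^2)$ sites. All constants in this section are absolute, and all inequalities between scales hold once $K_0$ is large.

### A. The charge representation

A *charge* $q$ is an integer function on plaquettes. Define

$$\|q\|^2=\sup_u\frac{(q\cdot u)^2}{|\partial u|^2},$$

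which is infinite unless $q\perp\ker\partial$. Write $b=\partial w$. Poisson summation gives $f_0(b)=Y(w)/Y(0)$, where

$$Y(w)=\sum_qe^{-2\pi^2K\|q\|^2}e^{2\pi i\,q\cdot w}.$$

Spatial links contribute at most $4|u|^2$ to $|\partial u|^2$, and time links at most $12|u|^2$. Thus $\|q\|^2\ge|q|^2/16$, and

$$Q(q):=2\pi^2K\|q\|^2-\pi^2K|q|^2/16\ \ge\ \pi^2K\|q\|^2.\tag{4.2}$$

We have $e^{-Q(q)}=\mathbb E\,e^{2\pi i\,q\cdot h}$ for a symmetric random field $h$ defined modulo one. It is the sum of a Gaussian field and an independent uniform point of the torus defined by $\ker\partial$. The same representation holds for any nonnegative quadratic form on $(\ker\partial)^\perp$. Summing over $q$ gives

$$Y(w)=\mathbb E\prod_\Box\sum_{m\ge1}2^{-m}\big\{1+z_m\cos2\pi m(h_\Box+w_\Box)\big\},\tag{4.3}$$

where $z_m=2^{m+1}e^{-\pi^2Km^2/16}\le e^{-K/2}e^{-m}$.

Define the scales

$$\ell_0=e^{K/40},\qquad\ell_{k+1}=\ell_k^{3/2},\qquad R_k=\lceil\ell_k^{5/4}\rceil.$$

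Regard edges and time steps as unit intervals, and let distance be graph distance plus time distance. Links and plaquettes are located at their centers. Balls are written $B(X,r)$.

### B. Neutral charges and spin waves

Let $q$ be supported in $B(X,2\ell_k)$, where $X$ is a plaquette center. Let $x_0$ be an endpoint of the edge below $X$, and put $\bar q_e=\sum_tq_{e,t}$. Call $q$ *neutral* if $\bar q=d\psi$ for an integer function $\psi$ on $G$ that vanishes at all distances $\ge R_k$ from $x_0$.

If $q$ is neutral, there is an integer link function $m$ such that

$$q\cdot u=m\cdot\partial u\ \text{ for all }u,\qquad\operatorname{supp}m\subset B(X,R_k),\qquad|m|_\infty\le|q|_1.\tag{4.4}$$

Indeed, placing $\pm\psi$ on the time links at the time of $X$ produces the charge $\bar q$ at that time. Unit values of $m$ on spatial links then move each unit of charge to its actual time. The oscillation of $\psi$ is at most $|q|_1$, and we may assume that $\psi$ vanishes somewhere.

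Now suppose that $q$ is not neutral. For each $j<k$, let $\mathcal F_j$ be any set of points with mutual distances greater than $\ell_{j+1}$. We construct a function $u$, the *spin wave*, with four properties:

1. $q\cdot u$ is a nonzero integer.
2. $u$ and $\partial u$ are supported in $B(X,R_k)$.
3. $\partial u=0$ on $B(X,2\ell_k)$, and on $B(X',R_j)$ for every $X'\in\mathcal F_j$.
4. $|\partial u|^2\le c_1/\ln\ell_k$.

**The spatial flow.** Let $\gamma_y$ be the path from $x_0$ to $y$ in a fixed tree of shortest paths. Consider the flows $\gamma_y+e-\gamma_{y'}$, for edges $e=yy'$ in the ball of radius $R_k$ about $x_0$. Consider also $\gamma_y-\gamma_{y'}$, for $y,y'$ at distance exactly $R_k$.

If $\bar q$ were orthogonal to all these flows, then $\psi(y)=\bar q\cdot\gamma_y$, shifted by a constant and extended by zero, would make $q$ neutral. So one of them, say $\eta$, has $\bar q\cdot\eta\ne0$. It satisfies $|\eta|_\infty\le1$, uses $O(1)$ edges at each distance from $x_0$, and is divergence-free except at distance $R_k$.

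**The flattened distance.** Start with $r(\cdot)=\operatorname{dist}(\cdot,X)$ and modify it for $j=k-1,\dots,0$ in turn. Suppose that it is currently $\lambda$-Lipschitz, and put $\lambda'=\lambda/(1-4R_j/\ell_{j+1})$. For each $X'\in\mathcal F_j$, truncate $r$ to the interval with endpoints

$$r(X')\pm\lambda'\big(\operatorname{dist}(\cdot,X')-2R_j\big)_+.$$

This changes $r$ only in the disjoint balls $B(X',\ell_{j+1}/2)$, and by at most $2\lambda R_j$. The new function is $\lambda'$-Lipschitz and is constant on each $B(X',2R_j)$.

A later truncation has no effect if its ball lies within a region where $r$ is constant. The radius of such a region therefore shrinks by at most $\sum_{i<j}\ell_{i+1}\le2\ell_j$. The final $r$ is 2-Lipschitz, differs from $\operatorname{dist}(\cdot,X)$ by at most $\ell_k$, and is constant on every $B(X',R_j+1)$.

**The profile.** Let $F(r)$ equal one for $r\le5\ell_k$ and zero for $r\ge R_k/2$, and be linear in $\ln r$ between these values. Set

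$$u_{e,t}=\eta_e\,F\big(r(e,t)\big).$$

Properties 1 and 2 are immediate. The profile vanishes wherever $\eta$ has divergence, so $\partial u$ involves only local differences of $F(r)$. This gives property 3.

Finally, $\partial u$ is nonzero on $O(n)$ links at distances between $n$ and $n+1$ from $X$, and only for $3\ell_k\le n\le R_k$. On these links it is $O(1/(n\ln\ell_k))$. Summing the squares gives property 4.

### C. The expansion

We rewrite the product in Eq. (4.3) as a convex combination of products of factors

$$1+z\cos2\pi q\cdot(h+w),\qquad z\ge0,$$

with coefficients independent of $h$ and $w$.

Each factor carries a set of plaquette centers, called *marks*, and a list of spin waves. Different factors have disjoint sets of marks. The *footprint* of a factor is the union of the supports of $q$ and of its currents $\partial u$. Its *reduced activity* $z^*$ is $z$ multiplied by $\ell_j^{-15}$ for each spin wave attached at a stage $j$.

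Factors are either active or frozen. At the start of stage $k$, an active factor with $n$ marks will satisfy three conditions:

- Its marks are connected by steps of length at most $\ell_{k+1}$.
- Its footprint lies within $2\ell_k$ of its marks.
- $z^*\le\ell_k^{-20n}e^{-|q|_1}$.

Equation (4.3) provides stage zero, with one mark per plaquette.

At stage $k$, join two active marks if their distance is at most $\ell_{k+1}$. Each closed neighborhood in this graph has at most $N=O(\ell_k^{9/2})$ points. A *polymer* $S$ is a nonempty set of active factors whose $n(S)$ marks form a connected set. Two polymers are *compatible* if their sets of marks are more than $\ell_{k+1}$ apart.

Put $\delta=\ell_k^{-5}\le1/(11N)$. For a compatible family $\mathcal S$, define

$$c_{\mathcal S}=\sum_{\mathcal U\supset\mathcal S}(-1)^{|\mathcal U\setminus\mathcal S|}\prod_{S\in\mathcal U}\delta^{n(S)},$$

where $\mathcal U$ runs over compatible families. This is Shearer's construction [19]. Up to a positive factor, $c_{\mathcal S}$ is a polymer partition function with activities $-\delta^{n(S)}$.

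At most $(eN)^{m-1}$ connected sets of $m$ marks contain a given mark. Hence

$$\sum_{S'\text{ incompatible with }S}(e\delta)^{n(S')}\le n(S)\,\frac{eN\delta}{1-e^2N\delta}\le n(S).$$

This is the Kotecký-Preiss condition [20], under which the partition function has no zeros for activities of modulus at most $\delta^{n(S)}$. By continuity from zero activity, $c_{\mathcal S}>0$.

Möbius inversion gives $\sum_{\mathcal S\supset\mathcal T}c_{\mathcal S}=\prod_{S\in\mathcal T}\delta^{n(S)}$. In particular, the $c_{\mathcal S}$ sum to one. Write the active factors as $1+t_i$. Every subset of them splits uniquely into compatible polymers, so

$$\prod_i(1+t_i)=\sum_{\mathcal S}c_{\mathcal S}\prod_{S\in\mathcal S}\Big(1+\delta^{-n(S)}\prod_{i\in S}t_i\Big).\tag{4.5}$$

A product of cosines is the average of the cosines of the signed sums of their arguments. Each polymer thus becomes one factor with charge $q=\sum\pm q_i$. It inherits the marks and spin waves of its members, and has

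$$z^*\le\ell_k^{-15n(S)}e^{-|q|_1}.\tag{4.6}$$

There are three cases.

1. If $n(S)\ge2$, retain at most half the marks, in such a way that every discarded mark neighbors a retained one. The smaller color class of a spanning tree will do. The retained marks are connected by steps of length at most $3\ell_{k+1}\le\ell_{k+2}$.
2. If $n(S)=1$ and $q$ is neutral, freeze the factor and put its mark in $\mathcal F_k$.
3. If $n(S)=1$ and $q$ is not neutral, attach the spin wave of Sec. IV B.

Since $\ell_k^{-30}=\ell_{k+1}^{-20}$, cases 1 and 3 satisfy the activity bound for stage $k+1$. Their footprints lie within $2\ell_{k+1}$ of their marks. Points of $\mathcal F_k$ are separated as required, by compatibility.

Once $\ell_k$ exceeds the diameter of space-time, at most one active factor survives, and it eventually has one mark. If it is not neutral, then $\bar q$ is not a gradient, so $q$ is not orthogonal to $\ker\partial$. Every frozen charge is orthogonal to $\ker\partial$. Averaging over the uniform part of $h$ therefore replaces this last factor by one, and only frozen factors remain.

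### D. Integration of the spin waves

Fix one resulting product, with expectation $Y_1(w)$. Let $u_i$ be the spin waves carried by its factors, attached at stages $k_i$.

Consider a spin wave $u_i$ at the stage when it is attached. By property 3 and Eq. (4.4), it is orthogonal to every charge frozen earlier. By property 2, it is orthogonal to the charges of the other polymers at that stage. Later charges are signed sums of these polymer charges. Thus $q\cdot u_i$ is a nonzero integer for the final factor that carries $u_i$, and is zero for all others.

The same two properties show that $\partial u_i$ vanishes on every footprint already present. Spin waves of the same stage are far apart. The currents $\partial u_i$ therefore have disjoint supports.

If $\|q\|<\infty$, then $q\cdot u=\alpha\cdot\partial u$ for a link function $\alpha$ with $|\alpha|=\|q\|$. Bessel's inequality and property 4 give

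$$\sum_i\frac{\ln\ell_{k_i}}{c_1}(q\cdot u_i)^2\le\|q\|^2.$$

By Eq. (4.2) we may therefore write $h=h'+\sum_i\xi_iu_i$ with independent terms. Here $h'$ is symmetric, and $\xi_i$ is a centered Gaussian with

$$\mathbb E\,e^{2\pi i\xi_i}=\ell_{k_i}^{-\pi^2K/c_1}\le\ell_{k_i}^{-15}.$$

Each $\xi_i$ occurs in just one factor. Integrating over these variables yields

$$Y_1(w)=\mathbb E\prod_q\{1+z_q\cos2\pi q\cdot(h'+w)\},\qquad0\le z_q\le\ell_k^{-15}e^{-|q|_1},$$

where $k$ is the stage at which $q$ was frozen. All factors are now positive.

For $0\le z\le1/2$, the second derivative of $\ln(1+z\cos\theta)$ has modulus at most $6z$. Also $q\cdot w=m_q\cdot b\equiv m_q\cdot\phi$ modulo one. Since $Y_1(w)=Y_1(-w)$, the inequality of arithmetic and geometric means gives

$$Y_1(w)\ge Y_1(0)\exp\Big\{-12\pi^2\sum_qz_q(m_q\cdot\phi)^2\Big\}.$$

At each stage the balls supporting the $m_q$ are disjoint and contain $O(R_k^3)$ links. By Eq. (4.4) and the Cauchy-Schwarz inequality,

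$$\sum_qz_q(m_q\cdot\phi)^2\lesssim\sum_k\ell_k^{-15}R_k^3\,|\phi|^2\lesssim e^{-11K/40}|\phi|^2.$$

As $11/40>1/4$, summing over the convex combination proves Eq. (4.1).

### E. Comparison with the LC network

Take $\phi=b$ in Eq. (4.1), insert it in Eq. (3.7), and expand to second order using Eq. (3.1). For every potential $v$,

$$\mathrm{Var}(b\cdot J)\ge(1-\varepsilon)K|b|^2,\qquad b\in\mathcal V.\tag{4.7}$$

At nonzero frequency, $\langle a\cdot J\rangle=0$, and the real and imaginary parts of $Pa$ lie in $\mathcal V$. Equations (3.4) and (4.7) thus prove statement (A).

For the Green's function, let $\gamma_\perp$ be the component of $\gamma$ orthogonal to $\mathcal V$. Equation (4.1), with $b=\gamma-\gamma_\perp$ and $\phi=-\gamma_\perp$, gives

$$f_0(\gamma)=e^{-|\gamma_\perp|^2/2K}f_0(b)\ge e^{-(1+\varepsilon)|\gamma_\perp|^2/2K}.$$

By Sec. III C, $\gamma_\perp$ is the orthogonal sum of the gradient part of $\gamma$ and a static current. The squared norm of the first is the resistance between the endpoints. That of the second is at most $|\gamma|_1^2/\beta$. Hence $|\gamma_\perp|^2\to\mathcal R$ as $\beta\to\infty$.

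The symmetry $v_x\to1-v_x$ exchanges $C(\gamma)$ and $C(-\gamma)$, whose product is at least $f_0(\gamma)^2$ by Eq. (3.7). At zero temperature we conclude that

$$e^{-(1+\varepsilon)\mathcal R(x,y;\tau)/2K}\le[C(\gamma)]_v\le1.\tag{4.8}$$

## V. The diluted lattice

Sites are now kept, or *open*, with probability $p\in(0,1)$, and $K\ge K_0$ is fixed. All observables are averaged over both kinds of disorder. We take $\beta\to\infty$ and then $L\to\infty$. Statements about $\rho$ hold for every limit point.

Write $C(x)$ for the equal-time Green's function and $C(\tau)$ for the local one. Equation (3.2) already gives $\kappa(k)=pK$.

### A. Results from percolation theory

Let $\mathcal C$ be the cluster of the origin and $B_n$ the rhombus $|x|\le n$, using the maximum norm in lattice coordinates. Let $\pi_n$ be the probability at $p=1/2$ that $\mathcal C$ reaches $\partial B_n$. For $p<1/2$, let $\xi$ be the decay length of $\mathbb P(0\leftrightarrow x)$ along an axis, and put $\xi=\infty$ at $p=1/2$.

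Besides the FKG and BK inequalities and the Russo-Seymour-Welsh (RSW) crossing bounds, we use the following known results.

**(P1)** [21,22] At $p=1/2$,

$$\pi_n=n^{-5/48+o(1)},\qquad\mathbb P(|\mathcal C|\ge m)=m^{-5/91+o(1)},\qquad\mathbb P(0\leftrightarrow x)\asymp\pi_{|x|}^2.$$

The last estimate also holds for connections inside $B_{2|x|}$. As $p\uparrow1/2$, we have $\xi=(1/2-p)^{-4/3+o(1)}$ and $\mathbb E|\mathcal C|=\xi^{43/24+o(1)}$.

**(P2)** [22,23] For $p\le1/2$ and $2n\le N\le\xi$, the origin reaches $\partial B_N$ with probability $\asymp\pi_N$, and $B_N\setminus B_n$ is crossed with probability $\asymp\pi_N/\pi_n$. With probability bounded below, at least $cn^2\pi_n$ sites of $B_{2n}\setminus B_n$ are connected within this annulus to an open circuit surrounding $B_n$. This last fact is Kesten's second-moment estimate.

**(P3)** [24] For $p<1/2$, the size $|\mathcal C|$ has an exponential tail. For $p>1/2$, an $L\times L$ rhombus has at least $c(p)L$ disjoint open crossings with probability tending to one.

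**(P4)** [25] At $p=1/2$, two disjoint open arms reach distance $n$ with probability $n^{-\alpha+o(1)}$, where $\alpha=0.3566\ldots$.

**(P5)** [26, Theorem 1.1, Corollaries 1.2 and 1.3, and Sec. 1.4] There is a $\zeta\in[3/4,4/3]$ with the following properties at $p=1/2$, for every $\delta>0$.

- The resistance metrics of the largest clusters in an $n\times n$ rhombus, divided by a factor $n^{\zeta+o(1)}$, converge in law in the Gromov-Hausdorff sense. In particular, with probability tending to one, all clusters of diameter at least $n/3$ have resistance diameter at most $n^{\zeta+\delta}$.
- The resistance from $0$ to $\partial B_n$ is below $n^{\zeta-\delta}$ with probability smaller than any power of $1/n$. This is stated in Ref. [26] for the incipient infinite cluster. The event is increasing, so FKG gives it for the unconditioned measure as well.

### B. Determination of the critical point

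Let $p>1/2$. Along a crossing in the $x_1$ direction with $l$ sites, the sum of $A-d\theta$ plus the difference of $\theta$ between the ends is $L-1$. By Cauchy-Schwarz, this crossing contributes at least $(L-1)^2/(l+2\hat\omega^{-2})$ to the minimum in Eq. (2.4).

The crossings in (P3) have total length at most $L^2$. Convexity and (A) give

$$\rho(i\omega)\ge(1-\varepsilon)K\,c(p)^2\qquad\text{for all }\omega\in(0,\pi].$$

The stiffness stays positive as $\omega\to0$, so the system is superconducting.

For an upper bound at any $p$, take $\theta=x_1-\text{const}$ on each cluster of diameter at most $n$, and $\theta=0$ elsewhere. Then

$$\rho(i\omega)\lesssim\omega^2\,\mathbb E\big[(\operatorname{diam}\mathcal C)^2;\ \operatorname{diam}\mathcal C\le n\big]+\mathbb P(\operatorname{diam}\mathcal C>n).$$

The zero-frequency stiffness is thus at most a constant times the percolation probability, and vanishes continuously as $p\downarrow1/2$. For $p<1/2$, letting $n\to\infty$ gives $\sigma(i\omega)=O(\omega)$.

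An isolated site has $[C(\tau)]_v=(K/\tau)(1-e^{-\tau/K})$. Together with Eq. (3.5), this shows that $C(\tau)\asymp1/\tau$ for each $p<1/2$. The insulator is therefore compressible and gapless, with the time decay that characterizes a Bose glass [2].

### C. The conductivity

Set $p=1/2$. By (A), it suffices to estimate Eq. (2.4). Write $H=x_1-\theta$, so that its first term is $\sum(dH)^2$.

**Lower bound.** Tile the system with $n\times n$ rhombi. By (P2), RSW, FKG and (P5), each has probability bounded below of containing a cluster with two properties. Its resistance diameter is at most $n^{\zeta+\delta}$, and it has at least $n^{D-\delta}$ sites in each of the left and right thirds.

The means of $x_1=H+\theta$ over these two sets differ by at least $n/3$. Hence

$$\frac n3\le\Big(n^{\zeta+\delta}\sum(dH)^2\Big)^{1/2}+\Big(2n^{-D+\delta}\sum\theta^2\Big)^{1/2},$$

with sums over the rhombus. Applying Cauchy-Schwarz and adding the rhombi gives

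$$\rho_{LC}(i\omega)\gtrsim\big(n^{\zeta+\delta}+\omega^{-2}n^{-D+\delta}\big)^{-1}.\tag{5.1}$$

**Upper bound.** Let $U$ be a smallest set of open sites meeting all open crossings of $B_{2n}\setminus B_n$. By Menger's theorem, BK and RSW, $\mathbb E|U|\lesssim1$.

For $y\in U$, let $\chi^y$ be the electrical potential that is one at $y$ and zero at distances $\ge n$ from $y$. Put $\chi=1$ on open sites connected to $B_n$ without using $U$, and $\chi=\max_y\chi^y$ elsewhere (zero if $U$ is empty).

Then $\chi=1$ on $B_n$ and $\chi=0$ outside $B_{3n}$. Its Dirichlet energy is at most the sum of the energies of the $\chi^y$. Each of these is at most six, and by (P5) exceeds $n^{-\zeta+\delta}$ only with superpolynomially small probability. Thus

$$\mathbb E\sum(d\chi)^2\lesssim n^{-\zeta+\delta}.$$

Construct such a function $\chi_j$ around every $j\in n\mathbb Z^2$, and set

$$H=\sum_jj_1\chi_j\Big/\sum_j\chi_j.$$

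The denominator is at least one, and only boundedly many terms are nonzero at a site. Therefore $|H-x_1|\lesssim n$ and $(dH)^2\lesssim n^2\sum_j(d\chi_j)^2$.

On each cluster of diameter at most $n$, replace $H$ by the value of $x_1$ at one of its sites. By (P1), $\mathbb E\min(\operatorname{diam}\mathcal C,n)^2=n^{D+o(1)}$. It follows that

$$\rho_{LC}(i\omega)\lesssim n^{-\zeta+\delta}+\omega^2n^{D+\delta}.\tag{5.2}$$

Take $n\asymp\omega^{-2/(D+\zeta)}$ in Eqs. (5.1) and (5.2). Since $\delta$ is arbitrary,

$$\rho(i\omega)=\omega^{2\zeta/(D+\zeta)+o(1)},$$

which proves Eq. (1.3).

### D. The exponent $\nu$

Let $p<1/2$. Equation (4.8) gives $C(x)\le\mathbb P(0\leftrightarrow x)$.

If a self-avoiding open path of length $l$ joins $0$ to $x$, then $G\times\mathbb Z$ contains a square grid of side $l$ with these points as corners. Hence $\mathcal R(0,x;0)\lesssim\ln(2+l)$. Since $l\le|\mathcal C|$, for large $|x|$ we obtain

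$$C(x)\ge|x|^{-c}\big\{\mathbb P(0\leftrightarrow x)-\mathbb P(|\mathcal C|>|x|^2)\big\}.$$

The last term is negligible by (P3). The decay length of $C(x)$ is therefore exactly $\xi$, and $\nu=4/3$.

### E. The correlation functions

We first show that quantum fluctuations leave a finite amount of order on large clusters. Put $a_1=1.88$ and fix any $a_2\in(a_1,D)$.

Call an open site $x$ *regular up to $N$* if, for each dyadic $n\le N$, its cluster inside $x+B_n$ has at least $n^{a_2}/M$ sites and graph diameter at most $Mn^{a_1}$. Let $p\le1/2$ and $N\le\xi$, and condition on $0\leftrightarrow\partial B_N$. We claim that the origin is regular with probability at least $3/4$, for an $M$ depending only on $a_2$.

For the volume, choose $\delta>0$ with $(1-\delta)D>a_2$. There are of order $\ln n$ disjoint dyadic annuli between $n^{1-\delta}$ and $n$. For large $n$, the circuit event in (P2) in any one of them supplies enough sites, because the conditioned arm meets every circuit. These events are independent and increasing. By FKG, the conditional probability that all fail is $O(n^{-c})$.

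For the diameter, put $r=n^{0.94}$. All but $O(r^2)$ sites of a self-avoiding open path have two disjoint arms to distance $r$. Let $E_n$ be the event that $B_n$ contains such a path longer than $c_2n^{a_1}$, with $c_2$ large. By (P4), monotonicity in $p$ and Markov's inequality,

$$\mathbb P(E_n)\le n^{2-0.94\alpha-1.88+o(1)}\lesssim n^{-0.21}.\tag{5.3}$$

The event $E_n$ is independent of crossings outside $B_n$. By (P2), its conditional probability is $\lesssim n^{-0.21}/\pi_n\lesssim n^{-0.1}$.

Both failure bounds are summable over dyadic $n$. A large $M$ takes care of any fixed number of small scales, which proves the claim.

The quantity $g_\omega(x,x)$ is the resistance from $x$ to ground when every site is grounded through a conductance $\hat\omega^2$. At a regular site, send a unit current in equal parts to the sites of its cluster in $x+B_n$, and from there to ground. Thomson's principle gives

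$$g_\omega(x,x)\le Mn^{a_1}+M\hat\omega^{-2}n^{-a_2}.$$

Optimizing over dyadic $n\le N$,

$$g_\omega(x,x)\lesssim|\omega|^{-2a_1/(a_1+a_2)}+\omega^{-2}N^{-a_2}.\tag{5.4}$$

The first term is integrable because $a_1<a_2$.

**Equal times.** Let $p=1/2$, put $N=|x|/4$, and condition on a connection from $0$ to $x$ inside $B_{2|x|}$. This event is increasing, has probability $\asymp\pi_N^2$, and requires arms in the two disjoint boxes $B_N$ and $x+B_N$. The regularity estimates therefore apply at both endpoints.

Since $0.21>5/24$, Eq. (5.3) shows that the conditional probability of $E_{2|x|}$ tends to zero. For large $|x|$, with conditional probability at least $1/4$, both endpoints are regular and are joined by a path of length $O(|x|^{a_1})$.

The integrand of Eq. (2.5) is bounded both by this length and by $2g_\omega(0,0)+2g_\omega(x,x)$. Equation (5.4) then gives

$$\mathcal R(0,x;0)\lesssim1+|x|^{(a_1-a_2)/2}\lesssim1.$$

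By Eq. (4.8),

$$C(x)\asymp\mathbb P(0\leftrightarrow x)=|x|^{-5/24+o(1)}.\tag{5.5}$$

**Equal positions.** At a regular origin, Eqs. (2.5) and (5.4) give $\mathcal R(0,0;\tau)\lesssim1+\tau N^{-a_2}$. Choose $N\asymp\tau^{1/a_2}$. Provided $N\le\xi$, Eq. (4.8) yields

$$C(\tau)\gtrsim\pi_N=\tau^{-5/(48a_2)+o(1)}.$$

In the other direction, Eq. (3.5) and (P1) give

$$C(\tau)\le\min\big\{\tau^{-5/91+o(1)},\ \xi^{43/24+o(1)}/\tau\big\}.$$

Letting $a_2\uparrow D$, we find at $p=1/2$ that

$$C(\tau)=\tau^{-5/91+o(1)}.\tag{5.6}$$

For $p\uparrow1/2$ and $\tau=\lfloor\xi^w\rfloor$ with fixed $w>0$, the same bounds give

$$\tau^{5/91}C(\tau)\ \begin{cases}=\xi^{o(1)},&w<D,\\[2pt]\le\xi^{-\frac{86}{91}(w-D)+o(1)},&w>D.\end{cases}\tag{5.7}$$

The critical power law thus persists up to the correlation time $\xi_\tau=\xi^{D+o(1)}$ and fails beyond it. With the definition $\xi_\tau\sim\xi^z$, this gives $z=91/48$ and completes the proof of (B).

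## VI. Discussion

We have determined the critical behavior of two-dimensional dirty bosons along the line $p=1/2$, $K\ge K_0$. The exponents in Eqs. (1.2) and (1.3) are the same along the whole line. The numerical value $\zeta\approx0.983$ [27] gives $s\approx0.317$, but the conclusion $\sigma^*=\infty$ needs no numerical input. The percolation exponents proposed in Ref. [9] survive both phase slips and a random potential, and the divergence seen in the classical network [12] holds in the quantum model.

The compressibility is finite at this transition and $z\ne2$, so the first property does not imply the second. This gives a proved example of the possibility raised in Ref. [4]. Equation (3.2) also applies to the undiluted model at every $K$. The finite, wave-vector independent compressibility found by WSGY follows from their choice of disorder distribution, and carries no information about $z$.

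One can interpret these results through two energies. A cluster of linear size $n$ has charging energy of order $n^{-D}$ and Josephson energy of order $n^{-\zeta}$. The argument for a finite $\sigma^*$ assumes a single energy scale at each length, whereas here the ratio of the two diverges. The usual relation $z=y_x/y_\tau$ also fails, since $y_x/y_\tau=91/24$.

Our proof requires large $K$ and short-range interactions. It does not reach the point $p=1$, $K\approx0.248$ studied by WSGY on the square lattice, and it is consistent with a finite conductivity there. Although $91/48$ is close to recent estimates of $z$ for undiluted models [7,8], our $y_x$ is far below the value near two found by WSGY, so we expect distinct universality classes. Unscreened Coulomb interactions also remain untreated, because they can make the energy of our spin waves too large.
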